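\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of Wong--Zakai and support theorems]
{A short proof of the Wong--Zakai and support theorems
for semilinear SPDEs in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{SPDE, Wong--Zakai approximation, support theorem, $L_p$-theory}
\subjclass[2020]{35R60, 60H15}

\begin{abstract}
We give a short proof of T.~Yastrzhembskiy's Wong--Zakai and support
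theorems for the equation
$du=[a^{ij}D_{ij}u+f(u,t,x)]\,dt+g^k(u)\,dw^k$ in $\bR^d$.
The convergence follows from one integration by parts, a Riemann sum and
N.V.~Krylov's linear estimate. All nonlinear estimates are made with the
chain rule in $W^1_p$ and $W^2_p$. The argument needs less regularity of
$a$ and $g$, allows every $p>\max(d,2)$, and also gives convergence of the
second derivatives in $L_p$.
\end{abstract}

\maketitle

\section{Introduction}

When the Wiener process in an equation $dx=\sigma(x)\,dw$ is replaced by
smooth approximations, the limit acquires the additional drift
$\frac12\sigma D\sigma$. This phenomenon goes back to E.~Wong and M.~Zakai
\cite{WZ}, and it is closely tied to the Stroock--Varadhan description of
the support of a diffusion \cite{SV}. V.~Mackevi\v cius \cite{M85} and
I.~Gy\"ongy \cite{G88} proved general convergence theorems by integrating
by parts against the difference between the noise and its approximation.
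In \cite{M86} the support theorem was derived from such a result and
Girsanov's theorem; see also \cite{MS}.

For linear parabolic SPDEs, approximations were studied in
\cite{AT,GS} and supports in \cite{G89}, among other works. Nonlinear
equations have been treated in Hilbert spaces \cite{TZ,KKM} and by rough
path methods \cite{DGT,GHN}. The non-autonomous theory of \cite{GHN} asks
for a generator that is continuous in time and a three times
differentiable noise coefficient, neither of which is available below.

We are concerned with the equation
\begin{equation}\label{eq:u}
du=[Lu+f(u,t)]\,dt+g^k(u)\,dw^k,\qquad u(0)=u_0,
\end{equation}
in $\bR^d$, where $L=a^{ij}(t,x)D_{ij}$, and with its approximations
\begin{equation}\label{eq:un}
du_n=[Lu_n+f(u_n,t)-\tfrac12(g^kDg^k)(u_n)]\,dt+g^k(u_n)\,dw^k_n,
\qquad u_n(0)=u_0 .
\end{equation}
Repeated indices $i,j\in\{1,\dots,d\}$ and $k,l\in\{1,\dots,m\}$ are
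summed. The coefficients $a^{ij}$ may be random and are only measurable in
time. T.~Yastrzhembskiy \cite{Y} proved that $u_n\to u$ in probability in
$C^{\gamma/2-1/p}([0,T],H^{2-\mu}_p)$ for $1-d/p>\mu>\gamma>2/p$, and
identified the support of $u$ in this space. We reprove these results
under weaker assumptions (see Remark \ref{rem:compare}).

The proof in \cite{Y} smooths the functions $g^lDg^k$, integrates by parts
twice, and arrives at an equation with thirteen terms to be estimated. It
relies on composition and product theorems in fractional Sobolev spaces
and on a stochastic Gronwall inequality. We keep the first integration by
parts, which is Mackevi\v cius's, and, like \cite{Y}, we use Krylov's
$L_p$-theory \cite{K99} and Girsanov's theorem. The rest is replaced by
three observations.

First, it is easier to prove convergence in the stronger norm of
$$
C^\kappa([0,T],H^1_p)\cap L_p((0,T),H^2_p).
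$$
Only integer derivatives in $x$ occur here, so compositions are estimated
by the chain rule. Moreover, $L$ maps a corrector that is small in this
norm to a small free term, so $L$ need not be commuted with anything.
Fractional spaces enter only at the end, through a linear embedding.

Second, the integration by parts leaves one term that is not visibly small.
It has the form $\int H\,ds_n$, where $s_n$ is small and its derivative is
bounded in $L_p$. We freeze $H$ on a time grid and mollify it in $x$. The
integral becomes a finite sum of increments of $s_n$, plus a small free
term. No second integration by parts is needed, and the ordinary Gronwall
lemma closes the estimate.

Third, the support theorem needs just one admissible sequence $w_n$. For
the Ornstein--Uhlenbeck approximation, It\^o's formula gives $s_n$
explicitly, and this replaces the moment estimates for polygonal
approximations in \cite{Y}.

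The individual devices are not new. Step function approximation of the
integrand is standard in limit theorems for stochastic integrals, and was
used together with integration by parts by T.~Kurtz and P.~Protter
\cite{KP} to obtain Wong--Zakai corrections. Mollification of the solution,
followed by a second integration by parts, appears in \cite{G88,Y2}.
Ornstein--Uhlenbeck approximations are classical (compare \cite{AT}), and
our embedding is proved by Campanato's averaging argument. No statement
from \cite{Y} is used, and the only result on SPDEs that we quote is
Theorem \ref{thm:K}.

\section{Statement of the main results}

\textit{Basic notations and definitions.}
Let $(\Omega,\cF,P)$ be a complete probability space with a filtration
$(\cF_t)$ containing the null sets, and let $w=(w^1,\dots,w^m)$ be a Wiener
process relative to it. Fix
$$
T>0,\qquad p>\max(d,2),\qquad 1>\mu>\gamma>2/p,
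$$
and put $\kappa=\gamma/(2\mu)-1/p$, so that $0<\kappa<1/2-1/p$.

The letter $D$ without indices is the derivative of a function of one
variable. The norms of $L_p=L_p(\bR^d)$ and of
$H^\nu_p=(1-\Delta)^{-\nu/2}L_p$ are $\|\cdot\|_p$ and
$\|\cdot\|_{\nu,p}$. We use the standard facts that $H^1_p=W^1_p$ and
$H^2_p=W^2_p$, with equivalent norms, and that
\begin{equation}\label{eq:sob}
\|z\|_\infty\le N\|z\|_{1,p},\qquad
\|z\|_{2-\mu,p}\le N\|z\|_{1,p}^{\mu}\|z\|_{2,p}^{1-\mu}.
\end{equation}
Constants $N$ may change from line to line. We fix a nonnegative
$\zeta\in C_0^\infty(\bR^d)$ with unit integral and write
$\zeta_\eps=\eps^{-d}\zeta(\cdot/\eps)$. H\"older norms include the
supremum norm. Set
$$
\cV=C^{\gamma/2-1/p}([0,T],H^{2-\mu}_p),\qquad
\cX(t)=C^\kappa([0,t],H^1_p)\cap L_p((0,t),H^2_p),
$$
where the intersection carries the sum of the two norms.

Stochastic differentials are understood after testing with functions in
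$C_0^\infty(\bR^d)$. For a stopping time $\tau\le T$, Krylov's class
$\cH^2_p(\tau)$ consists of the predictable processes $z$ such that
$z(0)\in L_p(\Omega,\cF_0,H^{2-2/p}_p)$ and $dz=F\,dt+G^k\,dw^k$ on
$[0,\tau]$, where $F,G^k$ are predictable and
$$
E\int_0^\tau\Big(\|z\|_{2,p}^p+\|F\|_p^p+\sum_k\|G^k\|_{1,p}^p\Big)dt<\infty .
$$
We call an adapted process \emph{regular} if almost all its paths lie in
$L_p((0,T),H^2_p)$ and in $C^{\kappa'}([0,T],H^1_p)$ for every
$\kappa'<1/2-1/p$. No moments are required. For such a process the function
$t\mapsto\|z\|_{\cX(t)}$ is continuous, because the H\"older quotient of
order $\kappa$ extends continuously, by zero, to the diagonal.

\medskip
\textit{Assumptions.}

$(A1)$ The symmetric matrix $a(\omega,t,x)$ is jointly measurable, predictable in
$(\omega,t)$ and Borel in $x$, and its eigenvalues lie in
$[\lambda,\lambda^{-1}]$ for a constant $\lambda>0$. It is uniformly
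continuous in $x$, uniformly in $(\omega,t)$.

$(A2)$ For $z\in H^1_p$, the process $f(z,t)$ is predictable with values in
$L_p$. We have $E\int_0^T\|f(0,t)\|_p^p\,dt<\infty$ and
$\|f(z,t)\|_p\le\|f(0,t)\|_p+K\|z\|_{1,p}$. The map $z\mapsto f(z,t)$ is
Lipschitz from each ball of $H^1_p$ to $L_p$, uniformly in $(\omega,t)$.

$(A3)$ Each $g^k:\bR\to\bR$ is twice continuously differentiable,
$g^k(0)=0$, and $Dg^k$ is bounded.

$(A4)$ $u_0\in L_p(\Omega,\cF_0,H^{2-2/p}_p)$.

$(A5)$ The $\bR^m$-valued processes $w_n$ are adapted, start at $0$, and
have Lipschitz paths with $|Dw_n|\le K_n$ for some constants $K_n$. The
processes
$$
\xi_n=w-w_n,\qquad
s^{kl}_n(t)=\int_0^t\xi^k_n\,dw^l_n-\tfrac12\delta_{kl}t
$$
satisfy
\begin{gather}
\|\xi_n\|_{C^\kappa[0,T]}+\|s_n\|_{C^\kappa[0,T]}\to0
\quad\text{in probability},\label{eq:small}\\
\lim_{R\to\infty}\limsup_{n\to\infty}
P\big(\|Ds_n\|_{L_p(0,T)}>R\big)=0.\label{eq:tight}
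\end{gather}

\medskip
\textit{Existence and uniqueness.}
The following is contained in Theorems 3.7, 5.1 (with $n=0$) and 7.2 of
\cite{K99}.

\begin{theorem}[Krylov]\label{thm:K}
Assume $(A1)$ and $(A4)$, and let $\tau\le T$ be a stopping time. Let
$F(z,t)\in L_p$ and $G^k(z,t)\in H^1_p$ be predictable, and Lipschitz in
$z\in H^1_p$ uniformly in $(\omega,t)$. Suppose that
$$
I:=E\|u_0\|^p_{2-2/p,p}
+E\int_0^\tau\Big(\|F(0,t)\|_p^p+\sum_k\|G^k(0,t)\|_{1,p}^p\Big)dt<\infty.
$$
Then the problem $dz=[Lz+F(z,t)]\,dt+G^k(z,t)\,dw^k$, $z(0)=u_0$, has a
unique solution in $\cH^2_p(\tau)$. Its paths belong to
$C^{\kappa'}([0,\tau],H^1_p)$ for all $\kappa'<1/2-1/p$. If $F$ and $G^k$
do not depend on $z$, then
\begin{equation}\label{eq:K}
E\|z\|^p_{\cX(\tau)}\le NI,
\end{equation}
with $N$ independent of $\tau,u_0,F,G^k$.
\end{theorem}

In particular, solutions of class $\cH^2_p(T)$ are regular. A routine
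truncation shows that our equations are well posed.

\begin{proposition}\label{prop:wp}
Assume $(A1)$--$(A4)$ and let $\beta\in\bR$. The problem
$$
dz=[Lz+f(z,t)]\,dt+\beta g^k(z)\,dw^k,\qquad z(0)=u_0,
$$
has exactly one regular solution, and this solution is of class $\cH^2_p(T)$.
\end{proposition}

\begin{proof}
Let $\pi_j$ be the radial retraction of $H^1_p$ onto the ball of radius
$j$. By $(A2)$ and Lemma \ref{lem:chain}, Theorem \ref{thm:K} applies to
$f(\pi_jz,t)$ and $\beta g^k(\pi_jz)$ and gives solutions $z_j$. The norms
of these coefficients are at most $\|f(0,t)\|_p+N\|z\|_{1,p}$, with $N$
independent of $j$. Hence \eqref{eq:K} and Gronwall's lemma give
$\sup_jE\|z_j\|^p_{\cX(T)}<\infty$. By uniqueness, all $z_{j'}$ with $j'>j$
agree with $z_j$ until $\|z_j\|_{\cX(t)}$ reaches $j$, which happens on
$[0,T]$ with probability at most $Nj^{-p}$. So the sequence $z_j$ is a.s.\
eventually constant. Its limit is a solution, and is of class $\cH^2_p(T)$
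by Fatou's lemma. Finally, up to the time when its $\cX(t)$-norm reaches
$j$, any regular solution is a solution of class $\cH^2_p$ of the $j$th
truncated equation, and therefore equals $z_j$.
\end{proof}

By Lemma \ref{lem:chain}(i), assumption $(A2)$ is preserved if we add to
$f$ a term $b^k(t)g^k(z)+c\,(g^kDg^k)(z)$, with $b^k$ bounded and
predictable and $c\in\bR$. Thus the proposition covers every equation below, and
``the solution'' always means the one it provides.

\medskip
\textit{Statement of the main results.}
Let $\cY$ be either of the spaces $\cX(T)$ and $\cV$. We begin with the
Wong--Zakai theorem.

\begin{theorem}\label{thm:WZ}
Assume $(A1)$--$(A5)$, and let $u$ and $u_n$ be the solutions of
\eqref{eq:u} and \eqref{eq:un}. Then $\|u_n-u\|_{\cY}\to0$ in probability.
\end{theorem}

Suppose now that $a,f,u_0$ are nonrandom. For a Lipschitz function
$h:[0,T]\to\bR^m$ with $h(0)=0$, put
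$$
f_h(z,t)=f(z,t)-\tfrac12(g^kDg^k)(z)+g^k(z)Dh^k(t).
$$
Proposition \ref{prop:wp} with $\beta=0$ shows that the problem
$\partial_tz=Lz+f_h(z,t)$, $z(0)=u_0$, has a unique solution $\cR(h)$ in
the parabolic Sobolev space $W^{1,2}_p((0,T)\times\bR^d)$. Let
$\mathfrak R$ be the set of all these solutions. The support of $u$ in
$\cY$ is the closed set of those $z\in\cY$ for which
$P(\|u-z\|_\cY<c)>0$ for every $c>0$.

\begin{theorem}\label{thm:supp}
Assume $(A1)$--$(A4)$, with $a,f,u_0$ nonrandom. Then the support of the
solution of \eqref{eq:u} in $\cY$ is the closure of $\mathfrak R$ in $\cY$.
\end{theorem}

Both results are consequences of the next one.

\begin{theorem}\label{thm:main}
Assume $(A1)$--$(A5)$ and let $\alpha,\beta\in\bR$. Let $v$ and $v_n$ be
the solutions, with initial value $u_0$, of
\begin{align}
dv&=[Lv+f(v,t)]\,dt+(\alpha+\beta)g^k(v)\,dw^k,\label{eq:v}\\
dv_n&=[Lv_n+f(v_n,t)-(\alpha^2/2+\alpha\beta)(g^kDg^k)(v_n)]\,dt
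\label{eq:vn}\\
&\qquad+g^k(v_n)(\alpha\,dw^k_n+\beta\,dw^k).\notag
\end{align}
Then $\|v_n-v\|_{\cY}\to0$ in probability.
\end{theorem}

\begin{remark}\label{rem:compare}
For $\cY=\cV$ these statements contain the three main theorems of \cite{Y}.
There one assumes in addition that $p>d+2$, $\mu<1-d/p$, and $f$ is
globally Lipschitz. Moreover, either the $g^k$ are linear, or they are
bounded with bounded derivatives, $D^2g^k$ is H\"older continuous and $a$ is Lipschitz in $x$.
Conditions \eqref{eq:small} and \eqref{eq:tight} follow from $(A6)(p)$ of
\cite{Y}. The convention that $w_n$ is continuous and starts at $0$ is
implicit there, and Remark \ref{rem:start} removes it.
\end{remark}

\section{Auxiliary results}

From now on we often omit the argument $t$ of $f$. The first lemma is
Mackevi\v cius's integration by parts. In the setting of Theorem
\ref{thm:main}, write
\begin{gather*}
G^k=g^k(v_n),\qquad H^{kl}=(g^lDg^k)(v_n),\\
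B^k=Dg^k(v_n)\big[Lv_n+f(v_n)-(\alpha^2/2+\alpha\beta)H^{ll}\big]
+\tfrac12\beta^2D^2g^k(v_n)\,G^lG^l .
\end{gather*}
Note that $Dw_n$ does not occur in these expressions.

\begin{lemma}\label{lem:parts}
We have
\begin{equation}\label{eq:parts}
\begin{aligned}
d(v_n+\alpha\xi^k_nG^k)={}&[Lv_n+f(v_n)+\alpha\xi^k_nB^k]\,dt
+\alpha^2H^{kl}\,ds^{kl}_n\\
&+[(\alpha+\beta)G^l+\alpha\beta\xi^k_nH^{kl}]\,dw^l .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By It\^o's formula,
\begin{equation}\label{eq:ito}
dG^k=B^k\,dt+H^{kl}(\alpha\,dw^l_n+\beta\,dw^l).
\end{equation}
To justify this, apply the one-dimensional formula to
$g^k(\zeta_\eps*v_n(t,x))$ for each $x$, integrate against a test function,
and let $\eps\to0$. The mollifications of $v_n$ and $G^l$ converge
uniformly in $(t,x)$ by \eqref{eq:sob}, since these processes are
continuous in $H^1_p$. The mollifications of the drift of $v_n$ converge in
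$L_p((0,T)\times\bR^d)$. So all terms pass to the limit in probability.

Since $\xi^k_n\,dw^l_n=ds^{kl}_n+\frac12\delta_{kl}\,dt$ and
$d\langle\xi^k_n,G^k\rangle=\beta H^{kk}\,dt$, the product rule gives
\begin{align*}
d(\xi^k_nG^k)={}&G^k(dw^k-dw^k_n)+\xi^k_nB^k\,dt+\alpha H^{kl}\,ds^{kl}_n\\
&+\beta\xi^k_nH^{kl}\,dw^l+(\alpha/2+\beta)H^{kk}\,dt .
\end{align*}
Multiply by $\alpha$ and add \eqref{eq:vn}. The terms with $G^k\,dw^k_n$
and those with $H^{kk}\,dt$ cancel, and \eqref{eq:parts} remains.
\end{proof}

The other two lemmas are deterministic. For a function $H$ of $(t,x)$ and
$\eps\in(0,1)$, define
$$
H_\eps(t)=\zeta_\eps*H(j\eps)\quad\text{for }j\eps\le t<(j+1)\eps,\quad
j=0,1,\dots
$$
This operation preserves adaptedness.

\begin{lemma}\label{lem:sum}
Let $0<\tau\le T$, and suppose that $\|H(t)\|_{1,p}\le M$ and
$\|H(t)-H(r)\|_p\le M|t-r|^\kappa$ on $[0,\tau]$. Then, for every real
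Lipschitz function $s$,
$$
\sup_{t\le\tau}\|H(t)-H_\eps(t)\|_p\le NM\eps^\kappa,\qquad
\Big\|\int_0^{\,\cdot}H_\eps\,ds\Big\|_{\cX(\tau)}
\le NM\eps^{-2}\|s\|_{C^\kappa[0,\tau]},
$$
where $N$ depends only on $d,p,T,\zeta$.
\end{lemma}

\begin{proof}
The first bound follows from the H\"older continuity of $H$ and the
inequality $\|z-\zeta_\eps*z\|_p\le N\eps\|z\|_{1,p}$. For the second, write
$$
\int_0^tH_\eps\,ds=\sum_{0\le j\le\tau/\eps}\zeta_\eps*H(j\eps)\,
\big[s(t\wedge(j+1)\eps)-s(t\wedge j\eps)\big].
$$
There are at most $(T+1)/\eps$ terms. In each, the first factor does not
depend on $t$ and has $H^2_p$-norm at most $NM/\eps$. The second factor has
$C^\kappa[0,\tau]$-norm at most $2\|s\|_{C^\kappa[0,\tau]}$.
\end{proof}

\begin{lemma}\label{lem:embed}
The space $\cX(T)$ is continuously embedded in $\cV$.
\end{lemma}

\begin{proof}
Let $\|z\|_{\cX(T)}\le1$, and put
$\nu=\kappa\mu-(1-\mu)/p=\gamma/2-1/p>0$. Let $z_I$ be the mean of $z$ over
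a closed interval $I\subset[0,T]$. By H\"older's inequality,
$\|z_I\|_{2,p}\le|I|^{-1/p}$. If $J$ is a half of $I$, then also
$\|z_I-z_J\|_{1,p}\le|I|^\kappa$, so \eqref{eq:sob} yields
$\|z_I-z_J\|_{2-\mu,p}\le N|I|^\nu$. Fix $t\in I$ and bisect repeatedly,
always keeping a half that contains $t$. The means tend to $z(t)$ in
$H^1_p$, and summing a geometric series gives
$$
\|z(t)-z_I\|_{2-\mu,p}\le N|I|^\nu .
$$
Taking $I=[r,t]$ and using this at both endpoints bounds the H\"older
seminorm. Taking $I=[0,T]$ bounds the supremum norm.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:embed} it suffices to consider $\cY=\cX(T)$. Fix $R\ge1$
and $\eps\in(0,1)$. The constants $N$ may depend on $R$, but not on
$n,\eps,\omega$. Introduce the continuous nondecreasing adapted processes
\begin{align*}
\rho_n(t)&=\|\xi_n\|_{C^\kappa[0,t]}+\|s_n\|_{C^\kappa[0,t]},\\
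A_n(t)&=\|v\|_{\cX(t)}+\|f(0,\cdot)\|_{L_p((0,t),L_p)}+\|Ds_n\|_{L_p(0,t)},
\end{align*}
and the stopping time
$$
\tau=T\wedge\inf\{t:\ \|v_n-v\|_{\cX(t)}\ge1\ \text{ or }\ A_n(t)\ge R\
\text{ or }\ \rho_n(t)\ge\eps^3\}.
$$

\textit{Step 1: the equation for the error.} Put
$$
y(t)=\alpha^2\int_0^tH^{kl}_\eps\,ds^{kl}_n-\alpha\xi^k_n(t)G^k(t),
\qquad e=v_n-v-y .
$$
Then $e(0)=0$. Subtracting \eqref{eq:v} from \eqref{eq:parts}, we get
\begin{equation}\label{eq:e}
de=[Le+f(v_n)-f(v)+F]\,dt
+\big[(\alpha+\beta)(g^l(v_n)-g^l(v))+Q^l\big]\,dw^l,
\end{equation}
where
$$
F=Ly+\alpha\xi^k_nB^k+\alpha^2(H^{kl}-H^{kl}_\eps)Ds^{kl}_n,
\qquad Q^l=\alpha\beta\xi^k_nH^{kl}.
$$

\textit{Step 2: the remainders are small.} We claim that, almost surely,
\begin{equation}\label{eq:rem}
\|y\|_{\cX(\tau)}+\|F\|_{L_p((0,\tau),L_p)}
+\sum_l\|Q^l\|_{L_p((0,\tau),H^1_p)}\le N\eps^\kappa .
\end{equation}
If $\tau=0$, the left side vanishes. Otherwise $v$ and $v_n$ have
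$\cX(\tau)$-norm at most $R+1$, and in particular $|v_n|\le N$ on
$[0,\tau]\times\bR^d$. Lemma \ref{lem:chain}, $(A1)$ and $(A2)$ then give,
for $r,t\le\tau$,
\begin{gather*}
\|G^k\|_{\cX(\tau)}+\|B^k\|_{L_p((0,\tau),L_p)}+\|H^{kl}(t)\|_{1,p}\le N,\\
\|H^{kl}(t)-H^{kl}(r)\|_p\le N|t-r|^\kappa .
\end{gather*}
Since $\rho_n(\tau)\le\eps^3$, the terms $\xi^k_nG^k$, $\xi^k_nB^k$ and
$Q^l$ are bounded by $N\eps^3$ in the norms required by \eqref{eq:rem}.
By Lemma \ref{lem:sum}, the integral in $y$ has $\cX(\tau)$-norm at most
$N\eps^{-2}\eps^3$. Thus $\|y\|_{\cX(\tau)}\le N\eps$, and hence
$\|Ly\|_{L_p((0,\tau),L_p)}\le N\eps$. By the same lemma, the last term of
$F$ has norm at most
$N\eps^\kappa\|Ds_n\|_{L_p(0,\tau)}\le N\eps^\kappa$. This proves
\eqref{eq:rem}.

\textit{Step 3: Gronwall's lemma.} On $(0,\tau]$ we have, by $(A2)$ and
Lemma \ref{lem:chain}(ii),
$$
\|f(v_n)-f(v)\|_p+\sum_l\|g^l(v_n)-g^l(v)\|_{1,p}\le N\|v_n-v\|_{1,p}.
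$$
Together with \eqref{eq:rem} and $\|v_n-v\|_{\cX(\tau)}\le1$, this shows
that $e\in\cH^2_p(\tau)$. Regard \eqref{eq:e} as a linear equation with
given free terms, and apply \eqref{eq:K} on $[0,\tau\wedge t]$. As
$v_n-v=e+y$, the bounded function
$\Phi(t)=E\|v_n-v\|^p_{\cX(\tau\wedge t)}$ satisfies
$$
\Phi(t)\le N\eps^{\kappa p}+NE\int_0^{\tau\wedge t}\|v_n-v\|_{1,p}^p\,dr
\le N\eps^{\kappa p}+N\int_0^t\Phi(r)\,dr .
$$
Therefore $\Phi(T)\le N\eps^{\kappa p}$.

\textit{Step 4: removal of the stopping time.} If $A_n(T)<R$ and
$\rho_n(T)<\eps^3$, then either $\tau=T$ or $\|v_n-v\|_{\cX(\tau)}=1$. So,
for $c\in(0,1)$, Chebyshev's inequality gives
$$
P(\|v_n-v\|_{\cX(T)}>c)\le Nc^{-p}\eps^{\kappa p}
+P(\rho_n(T)\ge\eps^3)+P(A_n(T)\ge R).
$$
Let $n\to\infty$, then $\eps\to0$, and then $R\to\infty$. By
\eqref{eq:small} and \eqref{eq:tight}, the right side tends to zero.
\end{proof}

\begin{remark}\label{rem:start}
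If $w_n(0)\ne0$, add $\alpha\xi^k_n(0)g^k(v(t))$ to $y$, so that again
$y(0)=0$. It\^o's formula for $g^k(v)$, as in \eqref{eq:ito}, and the
bounds of Step 2 applied to $v$ show that this changes the left side of
\eqref{eq:rem} by at most $N\eps^3$. One may also allow piecewise $C^1$
paths with jumps, reading $dw_n$ in the equations as $Dw_n\,dt$. By
\eqref{eq:small} the probability of a jump tends to zero, so $w_n$ can be
replaced by $w_n(0)+\int_0^tDw_n\,dr$ without affecting the equations,
\eqref{eq:small} or \eqref{eq:tight}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:WZ}]
This is Theorem \ref{thm:main} with $\alpha=1$ and $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}]
We follow the scheme of \cite{M86,MS}. Let $w_n$ be the sequence of Lemma
\ref{lem:OU}.

\textit{Step 1.} Equation \eqref{eq:un} holds path by path, so
$u_n=\cR(w_n)\in\mathfrak R$ almost surely. By Theorem \ref{thm:WZ}, a
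subsequence of $u_n$ converges to $u$ in $\cY$ almost surely. Hence the
closure of $\mathfrak R$ contains the support.

\textit{Step 2.} Solve \eqref{eq:u} on the canonical Wiener space, and view
the solution as a Borel map $U:C([0,T],\bR^m)\to C([0,T],H^1_p)$. For any
Wiener process $\bar w$ relative to a complete filtration, $U(\bar w)$ is a
regular solution of \eqref{eq:u} driven by $\bar w$. Indeed, the tested
stochastic integrals have continuous integrands, so they are limits in
probability of Riemann sums, and the validity of the equation depends only
on the joint law of $U(\bar w)$ and $\bar w$. In particular $u=U(w)$, by
uniqueness.

Fix a Lipschitz $h$ with $h(0)=0$, and put $\bar w_n=w-w_n+h$. As $Dw_n-Dh$
is bounded, Girsanov's theorem gives a probability $P_n$, equivalent to
$P$, under which $\bar w_n$ is a Wiener process on $[0,T]$. The process
$v_n=U(\bar w_n)$ is regular, its law under $P_n$ is that of $u$ under
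$P$, and
$$
dv_n=[Lv_n+f(v_n)]\,dt+g^k(v_n)(dw^k-dw^k_n+dh^k).
$$
Regularity and stochastic integrals are unaffected by an equivalent change
of measure. So under $P$ the process $v_n$ is the solution of \eqref{eq:vn}
with $\alpha=-1$, $\beta=1$ and $f_h$ in place of $f$. The corresponding
solution of \eqref{eq:v} is $\cR(h)$.

Let $c>0$. By Theorem \ref{thm:main}, the event
$\{\|v_n-\cR(h)\|_\cY<c\}$ has positive $P$-probability for large $n$. Since
$P_n$ is equivalent to $P$,
$$
P(\|u-\cR(h)\|_\cY<c)=P_n(\|v_n-\cR(h)\|_\cY<c)>0 .
$$
Thus the support contains $\mathfrak R$, and therefore its closure.
\end{proof}

\section{Appendix A}

Let $\eta_n(t)=\int_0^te^{-n(t-r)}\,dw(r)$, so that
$d\eta_n=-n\eta_n\,dt+dw$, and let $\theta_n=\inf\{t:|\eta_n(t)|\ge1\}$.

\begin{lemma}\label{lem:OU}
The processes $w_n(t)=n\int_0^{t\wedge\theta_n}\eta_n(r)\,dr$ satisfy $(A5)$.
\end{lemma}

\begin{proof}
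Clearly $|Dw_n|\le n$. For $t<\theta_n$ we have $\xi_n=\eta_n$, and It\^o's
formula for $\eta^k_n\eta^l_n$ gives
\begin{equation}\label{eq:OU}
Ds^{kl}_n=n\eta^k_n\eta^l_n-\tfrac12\delta_{kl},\qquad
2s^{kl}_n=M^{kl}_n-\eta^k_n\eta^l_n,
\end{equation}
where $M^{kl}_n(t)=\int_0^t\eta^k_n\,dw^l+\int_0^t\eta^l_n\,dw^k$. The
Gaussian process $\eta_n$ satisfies
$$
E|\eta^k_n(t)|^2\le1/(2n),\qquad
E|\eta^k_n(t)-\eta^k_n(r)|^2\le2\min(|t-r|,1/n).
$$
Choose $\nu<1/2$ and $q\ge2$ with $\nu-1/q>\kappa$. Equivalence of Gaussian
moments and the Burkholder--Davis--Gundy inequality yield, for $r,t\le T$,
$$
E|\eta_n(t)-\eta_n(r)|^q+E|M_n(t)-M_n(r)|^q
\le Nn^{-(1/2-\nu)q}|t-r|^{\nu q}.
$$
By the moment form of Kolmogorov's continuity criterion, the
$C^\kappa[0,T]$-norms of $\eta_n$ and $M_n$ tend to zero in $L_q(\Omega)$.
Hence $P(\theta_n\le T)\to0$, and \eqref{eq:OU} implies \eqref{eq:small}.
Since $E\int_0^T|n\eta^k_n\eta^l_n|^p\,dt\le N$, it also implies
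\eqref{eq:tight}.
\end{proof}

\section{Appendix B}

\begin{lemma}\label{lem:chain}
Let $\phi:\bR\to\bR$ be continuously differentiable with $\phi(0)=0$, and
let $\|z\|_{1,p},\|\bar z\|_{1,p}\le R$. The following hold with
$N=N(\phi,R,d,p)$.

{\rm(i)} We have $\|\phi(z)\|_{1,p}\le N\|z\|_{1,p}$ and
$\|\phi(z)-\phi(\bar z)\|_p\le N\|z-\bar z\|_p$. If $D\phi$ is bounded,
these constants do not depend on $R$.

{\rm(ii)} If $\phi$ is twice continuously differentiable, then
$$
\|\phi(z)-\phi(\bar z)\|_{1,p}\le N\|z-\bar z\|_{1,p},\qquad
\|\phi(z)\|_{2,p}\le N\|z\|_{2,p}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:sob}, the values of $z$ and $\bar z$ lie in a fixed compact
interval, on which the derivatives of $\phi$ are bounded. The mean value
theorem and the chain rule give (i). They also give
\begin{gather*}
|D_i(\phi(z)-\phi(\bar z))|\le N|D_i(z-\bar z)|+N|z-\bar z|\,|D_i\bar z|,\\
|D_{ij}\phi(z)|\le N|D_{ij}z|+N|D_iz|\,|D_jz|.
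\end{gather*}
To obtain (ii), take $L_p$-norms and use the bounds
$\|z-\bar z\|_\infty\le N\|z-\bar z\|_{1,p}$ and
$\|D_iz\|_\infty\le N\|z\|_{2,p}$ from \eqref{eq:sob}.
\end{proof}

\end{document}
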